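\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Fix}{Fix}

\title[Generic Shadowing for Continuous Flows]{Generic Shadowing for Continuous Flows: Tame Approximation and Robust Tracing}
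\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every closed topological manifold of dimension $n\ge3$, $n\ne4$, a generic continuous flow has the shadowing property, with time changes of slope close to one. Its closed orbits are dense in its chain recurrent set, and its topological entropy is infinite. No smooth structure is assumed and fixed points are allowed. In dimension four the same conclusions hold generically in the closure of the flows with Euclidean local cross-sections.
\end{abstract}

\maketitle

\section{Introduction}

A system has the shadowing property when all its sufficiently accurate approximate orbits stay close to true orbits. For homeomorphisms of manifolds this behavior is typical. Genericity in the $C^0$ topology was proved by Yano on the circle \cite{Y2}, by Odani in dimensions up to three \cite{Od}, and by Pilyugin and Plamenevskaya on all closed smooth manifolds \cite{PP}. Periodic and conservative versions appear in \cite{Ko,GL}. A generic homeomorphism also has periodic points dense in its chain recurrent set (see \cite{Hu}) and, in dimension at least two, infinite entropy \cite{Y1}.

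In continuous time the known results start from a vector field. Structurally stable flows have shadowing \cite{Pi}. Bessa, Torres and Varandas \cite{BTV}, in the work closest to ours, studied shadowing and density of periodic orbits for $C^0$-generic Lipschitz vector fields. The counterpart of the homeomorphism group, however, is the Baire space $\cF(M)$ of all continuous flows on $M$, with uniform convergence on compact time intervals. To our knowledge the following question has been open in every dimension at least three: \textit{does a generic continuous flow on a closed manifold have the shadowing property?}

Two difficulties separate this question from the one for homeomorphisms. First, the local cross-sections of a continuous flow need not be manifolds \cite{Bi,Ch}. Their topological type is constant along orbits, so it cannot be repaired inside one flow box, and the usual perturbations that move one point to another are unavailable. Second, the fixed set may be a large continuum. Pseudo-orbits can drift along it and wait there for any length of time, and a tracing orbit has to reproduce these waiting times. Our main theorem overcomes both difficulties outside dimension four.

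\begin{mainthm}\label{mainA}
Let $M$ be a closed topological manifold of dimension $n\ge3$, $n\ne4$. There is a residual set $\mathcal R\subset\cF(M)$ such that every $\varphi\in\mathcal R$ satisfies the following:
\begin{enumerate}
\item $\varphi$ has the shadowing property;
\item $\varphi$ has the periodic shadowing property, and its closed orbits are dense in its chain recurrent set;
\item $\varphi$ has infinite topological entropy.
\end{enumerate}
If $n=4$, the same holds on a residual subset of the closure of the tame flows.
\end{mainthm}

Here a flow is \emph{tame} if every non-fixed point lies on a local cross-section homeomorphic to $\R^{n-1}$, and closed orbits are understood to be non-stationary. By item (3), no flow in $\mathcal R$ is conjugate to the flow of a Lipschitz vector field. We do not settle the question for all flows in dimension four.

Theorem~\ref{mainA} follows from two approximation results. The first removes wild cross-sections.

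\begin{mainthm}\label{mainB}
If $M$ is a closed topological manifold of dimension $n\ge3$, $n\neq4$, then tame flows are dense in $\cF(M)$.
\end{mainthm}

For $n=3$ every flow is tame by a theorem of Whitney \cite{W2}. For $n\ge5$ we replace a complete system of cross-sections by manifolds and rebuild the flow between them, in order of increasing flight time. The topological input is due to Quinn \cite{Q1,Q3} and Siebenmann \cite{Si}. The second result contains the dynamics and holds in dimension four as well.

\begin{mainthm}\label{mainC}
Let $\varphi$ be a tame flow on a closed topological manifold of dimension $n\ge3$, and let $\eps>0$. There are a tame flow $\widehat\psi$ that is $\eps$-close to $\varphi$ and a number $\delta>0$ such that every continuous flow $\omega$ that is $\delta$-close to $\widehat\psi$ satisfies the following:
\begin{enumerate}
\item every $\delta$-pseudo-orbit of $\omega$ is $\eps$-traced by an orbit of $\omega$;
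\item every periodic $\delta$-pseudo-orbit of $\omega$ is $\eps$-traced by a closed orbit of $\omega$;
\item $h_{\mathrm{top}}(\omega)>1/\eps$.
\end{enumerate}
\end{mainthm}

Away from the fixed set, the proof inserts horseshoes into thin flow boxes. This adapts the method used for homeomorphisms in \cite{PP,Ko,GL}, and the robustness argument is of the kind known from covering relations \cite{ZG}. We make no attempt to simplify the fixed set. Instead we place next to it a finite network of small closed orbits, along which a tracing orbit can travel or wait. The technique of tracing pseudo-orbits in a set without shadowing by auxiliary invariant sets nearby was used for homeomorphisms by Oprocha and Rego \cite{OR}.

Section~\ref{sec:prel} gives the definitions and the topological results that we use. Section~\ref{sec:tracks} describes the insertion of horseshoes. Part~I proves Theorem~\ref{mainB}. Part~II constructs the network, proves Theorem~\ref{mainC}, and deduces Theorem~\ref{mainA}.

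\section{Preliminaries}\label{sec:prel}

Throughout, $(M,d)$ is a closed topological $n$-manifold, and $B(A,r)$ is the open $r$-neighborhood of a set $A$.

\subsection{Flows, Pseudo-Orbits and Shadowing}

We measure the distance between flows by
\[
d_0(\varphi,\psi)=\max\{d(\varphi_t(x),\psi_t(x)):x\in M,\ 0\le t\le1\}.
\]
Using $|t|\le1$ instead gives a complete metric with the same topology. A \emph{segment} is the restriction of an orbit to a compact time interval, possibly a single instant. Its \emph{duration} is the length of that interval, and its \emph{interior} is the part over the open interval.

\begin{definition}
A \emph{$\delta$-pseudo-orbit} of $\varphi$ is a map $\xi\colon\R\to M$, not necessarily continuous, such that $d(\xi(t+s),\varphi_s(\xi(t)))\le\delta$ for all $t\in\R$ and $s\in[0,1]$. It is \emph{$\eps$-traced} by the orbit of $x$ if there is an increasing homeomorphism $h$ of $\R$ such that, for all $t,t'$,
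\[
d(\varphi_{h(t)}(x),\xi(t))\le\eps,\qquad |h(t)-h(t')-(t-t')|\le\eps|t-t'|.
\]
The flow has the \emph{shadowing property} if for every $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\eps$-traced. It has the \emph{periodic shadowing property} if the same holds for periodic pseudo-orbits and closed tracing orbits.
\end{definition}

A point is \emph{chain recurrent} if it lies on a periodic $\delta$-pseudo-orbit for every $\delta>0$. We write $F=\Fix(\varphi)$. By uniform continuity, for every $\eps>0$ there is $r\in(0,\eps)$ such that
\begin{equation}\label{eq:r}
\text{segments of duration at most $1$ meeting $B(F,2r)$ have diameter less than $\eps$.}
\end{equation}

\subsection{Sections and Discs}

A set $S\subset M$ is a \emph{section of width $\eta$} if $(x,t)\mapsto\varphi_t(x)$ is an open embedding of $S\times(-2\eta,2\eta)$. Such a set is a locally compact absolute neighborhood retract (ANR), and successive returns to it are at least $4\eta$ apart. Every non-fixed point lies on a section \cite{W1}. A \emph{disc} is a closed cube in a section identified with an open subset of $\R^{n-1}$; its interior is taken in the section. We use the same terms for local flows. The next lemma is a version of a construction of Bowen and Walters \cite{BW}.

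\begin{lemma}\label{lem:sections}
Let $C\subset M\setminus F$ be compact and let $\tau>0$.
\begin{enumerate}
\item There are a section $S$ and a compact set $K_0\subset S$ which meets the interior of every segment of duration $\tau$ that meets $C$.
\item If $\varphi$ is tame, there is a section $S$ which contains, for every $\beta>0$, finitely many disjoint discs of diameter less than $\beta$ whose interiors together meet the interior of every such segment.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\varphi_{[-\tau,\tau]}(C)$ by finitely many sets $\varphi_{(-\tau/8,\tau/8)}(L_j)$, where each $L_j$ is a compact subset of a section. We make them disjoint one at a time. Every orbit meets the sets already treated at a discrete set of times. Hence $L_j$ is a finite union of compact pieces which can be pushed off those sets by distinct, arbitrarily small times. Let $K_0$ be the union of all resulting pieces. A small neighborhood of $K_0$ in the shifted sections is a section, and each segment in the statement meets $K_0$ within time $\tau/4$ of its midpoint.

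In the tame case this section can be taken to be a disjoint union of open subsets of $\R^{n-1}$. The space $\R^{n-1}$ is covered by the interiors of the cubes in $2^{n-1}$ families, each consisting of disjoint cubes of any prescribed small size. Replace the section by $2^{n-1}$ small time translates, one for each family.
\end{proof}

\subsection{Time Changes}

Let $\chi$ be a local flow on an open set $\Omega\subset M$. A \emph{speed} is a continuous function $\rho\colon\Omega\to[0,1]$ with compact support which is uniformly Lipschitz along orbits. Averaging along short segments produces speeds equal to $1$ on a given compact set and supported in a given neighborhood of it. The formula
\[
(\rho\chi)_t(x)=\chi_{s(t)}(x),\qquad s'=\rho(\chi_s(x)),\quad s(0)=0,
\]
extended by the identity outside $\Omega$, defines a continuous flow $\rho\chi$ on $M$. It is tame if $\chi$ is tame.

\subsection{Results from Geometric Topology}

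The first result is the standard consequence of the annulus and stable homeomorphism theorems, which hold in every dimension \cite{Mo,Ki,Q3}.

\begin{theorem}[Disc theorem]\label{thm:disc}
Let $m\ge2$. Any two locally flat, orientation preserving embeddings of a finite disjoint union of $m$-balls into $\R^m$ differ by a compactly supported ambient isotopy.
\end{theorem}

\begin{theorem}[\cite{Q1,Q3,Si}]\label{thm:resolution}
Suppose that $S\times\R$ is a topological manifold of dimension $n\ge5$. There are an $(n-1)$-manifold $N$ and a proper cell-like map $\pi\colon N\to S$. Moreover, $\pi\times\mathrm{id}\colon N\times\R\to S\times\R$ can be approximated by homeomorphisms within any positive continuous error function.
\end{theorem}

Let $Y$ be a locally compact metric ANR. A sequence of maps $p_k\colon W_k\to Y$ is an \emph{asymptotic equivalence} if, over each compact subset of $Y$ and for large $k$, the map $p_k$ has a homotopy inverse such that the tracks of both homotopies, measured in $Y$, have diameters tending uniformly to zero. A proper cell-like map between ANRs, viewed as a constant sequence, has this property \cite{La}.

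Let $W$ be an $n$-manifold with boundary $\partial_0W\sqcup\partial_1W$, and let $p\colon W\to Y$ be proper. A \emph{product structure over} a compact set $A\subset Y$ is an open embedding $j\colon O\times[0,1]\to W$ whose image contains $p^{-1}(A)$, where $O\subset\partial_0W$ is open, $j(y,0)=y$ and $j(y,1)\in\partial_1W$. Its \emph{lines} are the arcs $j(y,\cdot)$ that meet $p^{-1}(A)$. Its \emph{mesh} is the supremum of the diameters of their images in $Y$. We use Quinn's relative thin $h$-cobordism theorem in the following sequential form. See \cite[Theorem~2.7]{Q1} for $n\ge6$, and \cite[\S2.1]{Q3} and \cite[Chapter~7]{FQ} for $n=5$.

\begin{theorem}[Thin $h$-cobordism theorem]\label{thm:thin}
Let $n\ge5$ and let $p_k\colon W_k\to Y$ be as above. Suppose that $(p_k)$ and its restrictions to $\partial_0W_k$ and to $\partial_1W_k$ are asymptotic equivalences. Let $A,U,Z\subset Y$ be compact with $Z\subset A\cap\interior U$, and suppose that product structures over $U$ with mesh tending to zero are given. Then for large $k$ there are product structures over $A$, with mesh tending to zero, whose lines meeting $p_k^{-1}(Z)$ are the given ones.
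\end{theorem}

The hypotheses make $W_k$ a controlled $h$-cobordism with trivial local fundamental groups, so no torsion obstruction occurs. The sets $U$ and $Z$ may be empty.

\section{Tracks and insertion of horseshoes}\label{sec:tracks}

In this section $n\ge3$, $\psi$ is a tame flow, and $\cD$ is a finite family of disjoint discs of diameter less than $\beta$. Fix $t_0\in(0,1)$ such that some slightly larger discs have disjoint embedded flow boxes over $[-t_0,t_0]$.

\begin{definition}
A \emph{track} $e$ is a segment of duration $|e|>0$ which starts and ends on discs of $\cD$ and whose interior meets no disc of $\cD$. A \emph{route} is a finite or bi-infinite sequence of tracks, each starting on the disc on which the previous one ends.
\end{definition}

Thus a route may jump inside a disc. Distinct tracks have distinct initial points and distinct final points, and $|e|\ge2t_0$. Any segment from a disc to a disc becomes a route when it is cut at its intersections with the discs.

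We perturb $\psi$ as follows. Take $\theta\in(0,t_0/10)$ and, for each $D\in\cD$, a slightly larger disc $D'$. We call $\psi_{[-\theta,0]}(D')\cong D'\times[-\theta,0]$ the \emph{plug} of $D$. Let $(g_s)_{s\in[-\theta,0]}$ be an isotopy of $D'$, compactly supported in its interior, with $g_{-\theta}=\mathrm{id}$. Replace the orbits $s\mapsto(y,s)$ in the plug by $s\mapsto(g_s(y),s)$. Doing this for every disc gives a tame flow $\widehat\psi$, which we call an \emph{insertion}.

\begin{proposition}\label{prop:insertion}
Let $\cT$ be a finite set of tracks. There are an insertion $\widehat\psi$, with $\theta$ arbitrarily small and plugs arbitrarily close to the discs, and a number $\delta>0$ with the following property. If $d_0(\omega,\widehat\psi)<\delta$ and $(e_k)$ is a bi-infinite route in $\cT$, then there are $x\in M$ and times $a_k$ such that, for all $k$,
\[
\bigl|a_{k+1}-a_k-|e_k|\bigr|\le2\theta,\qquad \omega_{[a_k,a_{k+1}]}(x)\subset B(e_k,2\beta).
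\]
If the route is periodic, $x$ can be chosen on a closed orbit. If $\cT$ contains a periodic route, we may also require that $h_{\mathrm{top}}(\omega)$ exceeds a prescribed number.
\end{proposition}

\begin{proof}
Choose the plugs so close to the discs that they have diameter less than $\beta$, and that the interior of each track meets them only during its final passage. Around the initial point of each $e\in\cT$ choose a small cube in the enlarged disc, with affine coordinates $[-2,2]\times[-2,2]^{n-2}$. Let $H_e$ and $T_e$ be the holonomy and the flight time along $e$. If the cubes are small, then they are pairwise disjoint, and their images under the maps $H_e$ are pairwise disjoint and lie in the interiors of the enlarged discs. Also $|T_e-|e||<\theta$, and the flights stay close to $e$ and pass through no plug before the final one.

For every pair $(e,e')$ that forms a route, choose a closed interval $I_{ee'}\subset(-1,1)$ and a closed cube $J_{ee'}\subset(-1,1)^{n-2}$, all the intervals being disjoint and all the cubes being disjoint. Let
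\[
A_{ee'}=A^u_{ee'}\times A^s_{ee'}\colon I_{ee'}\times[-1,1]^{n-2}\longrightarrow[-2,2]\times J_{ee'}
\]
be an affine bijection from the coordinates of $e$ to those of $e'$, chosen so that $A_{ee'}\circ H_e^{-1}$ preserves orientation. Since $n-1\ge2$, Theorem~\ref{thm:disc} gives isotopies of the enlarged discs with $g_0\circ H_e=A_{ee'}$ on all these boxes. They define $\widehat\psi$.

Near the cube of $e'$ use flow-box coordinates of $\widehat\psi$. For $v$ in the domain of $A_{ee'}$ and $|s|\le\theta$, the point $\omega_{T_e(v)+s}(v)$ has coordinates
\[
(A_{ee'}v,s)+(R^u,R^s,R^t)(v,s),
\]
where the remainder is continuous and tends uniformly to zero as $\omega\to\widehat\psi$. Given a route, abbreviate the index $e_ke_{k+1}$ by $k$. On the compact convex set $\prod_k\bigl(I_k\times[-1,1]^{n-2}\times[-\theta,\theta]\bigr)$, with coordinates $(u_k,w_k,s_k)$, define a continuous map by
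\[
u_k^*=(A_k^u)^{-1}(u_{k+1}-R_k^u),\qquad w_{k+1}^*=A_k^sw_k+R_k^s,\qquad s_k^*=-R_k^t,
\]
where $R_k$ is evaluated at $(u_k,w_k,s_k)$. For small $\delta$, independent of the route, it maps the set into itself. The Schauder--Tychonoff theorem gives a fixed point. Writing $v_k=(u_k,w_k)$, we obtain
\[
\omega_{T_{e_k}(v_k)+s_k}(v_k)=v_{k+1}\quad\text{for all }k.
\]
Take $x=v_0$ and let $a_k$ be the accumulated times, with $a_0=0$. For a periodic route, restrict the map to periodic sequences. The resulting point is not fixed, because $\omega$ is close to $\widehat\psi$ and the discs contain no fixed point of $\widehat\psi$.

For the last assertion, use $q$ intervals and $q$ cubes for each pair $(e,e')$. Along a fixed periodic route, each sequence of labels in $\{1,\dots,q\}$ then gives an orbit. Let $\gamma$ and $\delta$ be small, depending on $\widehat\psi$, and suppose that two such orbits stay $\gamma$-close up to time $a_j$. If $k<j$ and $|a_k-a_k'|\le\theta$, then $|a_{k+1}-a_{k+1}'|\le5\theta<t_0$. Flow-box coordinates now show that $|a_{k+1}-a'_{k+1}|\le\theta$ and that $v_{k+1}$ and $v'_{k+1}$ lie in the same box. By induction the labels agree up to index $j$. Thus $h_{\mathrm{top}}(\omega)\ge\log q/(1+\max_{e\in\cT}|e|)$, and $q$ is arbitrary.
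\end{proof}

\section{Part I: Approximation by tame flows}

This part proves Theorem~\ref{mainB}. The main step is an approximation away from the fixed set.

\begin{proposition}\label{prop:tame}
Let $n\ge5$, let $\varphi\in\cF(M)$, let $C_0\subset M\setminus F$ be compact, and let $r>0$. There is a tame local flow $\chi$ on an open set containing $C_0$ such that $\chi_t(x)$ is defined and $d(\chi_t(x),\varphi_t(x))<r$ for all $x\in C_0$ and $t\in[0,1]$.
\end{proposition}

We fix the data for its proof. Choose $\tau\in(0,1/10)$ so that segments of duration $5\tau$ have diameter less than $r/2$. Let $\Omega$ be a neighborhood of $\varphi_{[-2,2]}(C_0)$ that is open and relatively compact in $M\setminus F$, and put $C=\varphi_{[-1,1]}(\overline\Omega)$. Take $S$ and $K_0$ from Lemma~\ref{lem:sections}(1). Let $\eta<\tau$ be a width of $S$, and let $K$ be a compact neighborhood of $K_0$ in $S$.

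\subsection{Manifold slices and the cobordisms between them}

Let
\[
\cP=\{\sigma=(x,t):x\in S,\ t>0,\ \varphi_t(x)\in S\}
\]
be the space of segments from $S$ to $S$, and write $|\sigma|=t$. Both endpoint maps $\cP\to S$ are local homeomorphisms, so $\cP$ is a locally compact metric ANR. The set $\cP_L$ of segments with both endpoints in $K$ and duration at most $L$ is compact. The \emph{tube}
\[
\{(\sigma,s):\sigma\in\cP,\ -\eta<s<|\sigma|+\eta\}
\]
maps to $M$ by $((x,t),s)\mapsto\varphi_s(x)$. This is a local homeomorphism, so the tube is an $n$-manifold.

By Theorem~\ref{thm:resolution} there are homeomorphisms
\[
\Theta_k\colon N\times(-\eta,\eta)\to S\times(-\eta,\eta)\subset M
\]
converging to $\pi\times\mathrm{id}$, with errors that also vanish at the two ends of the interval. The \emph{slice} $N_k=\Theta_k(N\times\{0\})$ divides the flow box into a lower and an upper half. It has one copy in the tube near $s=0$ and another near $s=|\sigma|$. Let $W_k$ be the closed region between these copies, which we denote by $\partial_0W_k$ and $\partial_1W_k$. The projection $p_k\colon W_k\to\cP$ is proper.

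\begin{lemma}\label{lem:cobordism}
The maps $p_k$ and their restrictions to $\partial_0W_k$ and $\partial_1W_k$ are asymptotic equivalences.
\end{lemma}

\begin{proof}
The projection of the tube to $\cP$ is a fiberwise homotopy equivalence. Over a compact set and for large $k$, the tube deformation retracts onto $W_k$ along the curves $\Theta_k(y,\cdot)$ in the two outer half-boxes. The projections of these curves have diameters tending to zero. This proves the first claim. The second holds because the projections $N\cong N_k\to S$ converge to the cell-like map $\pi$, and small homotopies lift through the endpoint maps.
\end{proof}

Different parts of $W_k$ overlap in $M$, in a simple way. Suppose that points of $W_k$ over $\sigma$ and $\sigma'$ have the same image, and place the two segments on the time axis of the orbit of this image. Returns to $S$ are at least $4\eta$ apart. Hence either the segments \emph{overlap}, meaning that they share a subsegment in $\cP$, or they are consecutive. In the second case the two points lie in opposite closed halves of the flow box. Their image then lies on $N_k$, one point is in $\partial_1W_k$, and the other is in $\partial_0W_k$.

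\subsection{Induction on the flight time}

We consider sequences of product structures on $W_k$ over a compact set $\cU\subset\cP$. The line starting at $y$ will be parametrized linearly by an interval $[0,T_k(y)]$, where $T_k$ is continuous. We call the sequence \emph{admissible} if:
\begin{enumerate}
\item its mesh tends to zero, and $T_k(y)-|p_k(y)|\to0$ uniformly;
\item whenever the images in $M$ of two lines pass through the same point, they agree near that point as parametrized curves, on each side on which both are defined.
\end{enumerate}

\begin{lemma}\label{lem:induction}
For every $L$ there is an admissible sequence over some compact neighborhood of $\cP_L$.
\end{lemma}

\begin{proof}
For $L<4\eta$ the set $\cP_L$ is empty. We assume the assertion for $L$, with neighborhood $\cU$, and prove it for $L+\eta$.

A segment of $\cP_{L+\eta}$ whose interior meets $K$ is a concatenation of two segments of $\cP_L$. Near such a segment we obtain a product structure by concatenating lines. By condition (2), the result does not depend on the splitting and agrees with the given structure where both exist. Concatenation preserves both conditions. After adjusting $\cU$, we may therefore assume that $\interior\cU$ contains $\cP_L$ and all these segments.

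The set $\cA=\cP_{L+\eta}\setminus\interior\cU$ is compact, and the interiors of its segments miss $K$. Choose a compact neighborhood $K'$ of $K$ in $S$ so small that these interiors miss $K'$, and that the compact set $\cP_L'$ of segments with endpoints in $K'$ and duration at most $L$ lies in $\interior\cU$. Next choose:
\begin{itemize}
\item compact neighborhoods $\cB\subset\interior\cB^+$ of $\cA$, such that the segments of $\cB^+$ have endpoints in $K'$ and interiors missing $K'$;
\item compact neighborhoods $\cV\subset\interior\cV^+$ of $\cP_{L+\eta}\setminus\interior\cB$, such that $\cV^+\subset\interior\cU$ and the segments of $\cV^+$ have endpoints in $K'$ and duration at most $L+2\eta$.
\end{itemize}
Put $Z=\cV^+\cup\cP_L'\subset\interior\cU$. By Lemma~\ref{lem:cobordism} and Theorem~\ref{thm:thin}, there are product structures over $\cB^+\cup Z$, with mesh tending to zero, whose lines meeting $p_k^{-1}(Z)$ are old lines. Keep $T_k$ on those lines and interpolate it with $|p_k(y)|$ elsewhere. Restrict the result to $\cB\cup\cV$, which is a neighborhood of $\cP_{L+\eta}$. Condition (1) holds.

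We check condition (2) for large $k$. Each line either lies over $\cB^+$ or is an old line lying over $\cV^+$. Suppose that two lines pass through the same point of $M$, over $\sigma$ and $\sigma'$ respectively. If the segments are consecutive, one line ends there and the other starts there, and there is nothing to check. Suppose that they overlap. Two old lines satisfy the condition, so let $\sigma\in\cB^+$. The endpoints of $\sigma'$ lie in $K'$ and so are not interior to $\sigma$. Hence $\sigma$ is a subsegment of $\sigma'$.

If $\sigma'\in\cB^+$, then by symmetry the segments coincide, and so do the lines. If $\sigma'\in\cV^+$, then either $\sigma=\sigma'$ or $|\sigma|\le|\sigma'|-4\eta\le L$. In both cases $\sigma\in Z$, so both lines are old. This proves condition (2).
\end{proof}

\subsection{Assembling the flow}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Apply Lemma~\ref{lem:induction} with $L=\tau$. Near a point of $\Omega$, the $\varphi$-orbit is divided by $K_0$ into consecutive segments of $\cP_\tau$. The point is therefore the image of an interior point of $W_k$ over one of them, or it lies on $N_k$ between two of them. In the first case the lines form a flow box around it with a Euclidean section. In the second case two half-boxes join along $N_k$ to form such a box. By condition (2), these boxes define a tame local flow $\chi^k$ on $\Omega$.

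Let $x\in C_0$. It lies on a line over a segment $\sigma_0\in\cP_\tau$ of its own $\varphi$-orbit that ends in $K_0$. This line ends at a point of $N_k$ whose projection $y_1\in S$ is within $o(1)$ of the endpoint of $\sigma_0$, as $k\to\infty$. In particular $y_1\in K\cap C$. The $\varphi$-segment $\sigma_1$ from $y_1$ to its next intersection with $K_0$ belongs to $\cP_\tau$, so the $\chi^k$-orbit continues along a line starting over $\sigma_1$. We repeat this argument.

Each step takes time $|\sigma_j|+o(1)$, stays within $o(1)$ of $\sigma_j$ extended by $\eta$ at both ends, and ends within $o(1)$ of the endpoint of $\sigma_j$. At most $2+1/(4\eta)$ steps occur in unit time, so the accumulated error tends to zero uniformly in $x$. Consequently, for $t\in[0,1]$, the point $\chi^k_t(x)$ is defined and lies within $o(1)$ of $\varphi_{t+s}(x)$ for some $|s|\le5\tau$. By the choice of $\tau$, we can take $\chi=\chi^k$ for large $k$.
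\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
For $n=3$ every flow is tame \cite{W2}. Let $n\ge5$ and $\eps>0$, and choose $r$ as in \eqref{eq:r}. Apply Proposition~\ref{prop:tame} with $C_0=M\setminus B(F,r/2)$. Let $\rho$ be a speed for $\chi$ which is supported in $C_0$ and equals $1$ outside $B(F,r)$. The flow $\psi=\rho\chi$ is tame.

Let $t\in[0,1]$. A point $x\notin C_0$ is fixed by $\psi$, and $d(x,\varphi_t(x))<\eps$. For $x\in C_0$ we have $\psi_t(x)=\chi_s(x)$ with $0\le s\le t$, and this point is within $r$ of $\varphi_s(x)$. Either $s=t$, or the orbit has entered $B(F,r)$ and \eqref{eq:r} gives $d(\varphi_s(x),\varphi_t(x))<\eps$. Thus $d_0(\varphi,\psi)<2\eps$.
\end{proof}

\section{Part II: Robust tracing and generic flows}

This part proves Theorem~\ref{mainC}. Fix a tame flow $\varphi$, with $n\ge3$, and $\eps\in(0,1)$. Since $\eps$ is arbitrary, it suffices to obtain closeness and tracing with constant $10\eps$. The construction has four steps.
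\begin{itemize}
\item \textbf{Step 1:} Cover the fixed set by small balls, and cut all other orbits by small discs.
\item \textbf{Step 2:} Place a slow closed orbit in each ball, and connect these orbits to each other and to the outside flow.
\item \textbf{Step 3:} Select finitely many tracks which reproduce all travel times between discs.
\item \textbf{Step 4:} Insert horseshoes, and convert pseudo-orbits into routes.
\end{itemize}

\subsection{A network of closed orbits near the fixed set}

\textbf{Step 1.}
Choose $r$ as in \eqref{eq:r}, and choose $\tau>0$ so that $\varphi$-segments of duration $\tau$ have diameter less than $\eps$. Apply Lemma~\ref{lem:sections}(2) with $C=M\setminus B(F,r/4)$. Let $\eta$ be a width of the resulting section. Choose $\beta<r/4$ so small that the following holds.
\begin{itemize}
\item[$(*)$] A concatenation of at most $4+1/\eta$ segments of $\varphi$, with total duration at most $1$ and jumps smaller than $\beta$, stays within $r$ of the $\varphi$-orbit of its initial point, at equal times.
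\end{itemize}
Take the discs given by the lemma for this $\beta$. Those which miss $\overline{B(F,r/4)}$ are called \emph{outer discs}. Cover $\overline{B(F,r/4)}$ and the remaining discs by the interiors of finitely many closed coordinate balls $B_a$. We choose them of diameter less than $\eps$, contained in $B(F,r)$, and disjoint from the outer discs. If $F$ is empty, there are no balls. The balls and the outer discs are called \emph{stations}.

A $\varphi$-segment is \emph{free} if it avoids $\bigcup_a\interior B_a$ and its interior misses the interiors of the outer discs. Free segments have duration less than $\tau$ and form a compact set. For stations $A,A'$, write $A\to A'$ if they intersect or if some free segment runs from $A$ to $A'$. By compactness, the stations have closed neighborhoods $\widehat A\subset B(A,\eps)$ such that
\begin{equation}\label{eq:link}
A\to A'\ \text{ whenever $\widehat A\cap\widehat A'\ne\emptyset$ or a free segment runs from $\widehat A$ to $\widehat A'$.}
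\end{equation}
For each pair of disjoint stations with $A\to A'$, at least one of them a ball, choose a free segment from $A$ to $A'$. We call it a \emph{connector}.

Enlarge each $B_a$ slightly to a coordinate ball $B_a^+\subset\interior\widehat B_a$, retaining the three properties required of $B_a$. We arrange that no endpoint of a connector lies on the boundary of an enlarged ball. Put
\[
Z^+=\bigcup_aB_a^+,\qquad E=M\setminus\bigcup_a\interior B_a^+.
\]

\textbf{Step 2.}
We add two kinds of small discs, called \emph{hubs}, and attach them to balls.
\begin{itemize}
\item At each endpoint of a connector that lies in some $B_a$, take a disc for $\varphi$ centered at that point. Attach it to every ball $B_a$ containing the point.
\item For each pair with $B_a\cap B_b\neq\emptyset$, including $a=b$, take a point of $\interior B_a^+\cap\interior B_b^+$ off the connectors and off the boundaries of all enlarged balls. In a chart at that point take a translation flow and a disc for it. Attach this disc to $B_a$ and $B_b$.
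\end{itemize}
The hubs are chosen disjoint, of diameter less than $\beta$, and so small that a hub meeting $B_a^+$ lies in its interior. Hubs of the second kind miss the connectors. Let $\cD$ consist of the hubs and the outer discs. We regard an outer disc as attached to itself.

Near the union of $E$, the connectors and the hubs we now have a tame local flow $\chi$ without fixed points. It is the chosen translation near hubs of the second kind, and it is $\varphi$ elsewhere.

We extend $\chi$ so that each $\interior B_a^+$ contains a closed orbit $\Gamma_a$ crossing the interior of every hub attached to $B_a$. Treat the balls one at a time. In each hub attached to $B_a$ choose an interior point off the connectors and the curves already constructed. By Theorem~\ref{thm:disc}, there is a chart $\interior B_a^+\cong\R^n$ in which $\chi$ is generated by a constant vector field near each chosen point. The hubs are disjoint $(n-1)$-cells and do not separate $\interior B_a^+$. Since $n\ge3$, removing in addition the connectors and the earlier curves leaves a connected set. Hence there is a simple closed curve $\Gamma_a$, smooth in this chart, which follows $\chi$ through the chosen points and otherwise avoids the hubs, the connectors and the earlier curves. Extend the constant fields to a smooth non-vanishing field near $\Gamma_a$ that is tangent to $\Gamma_a$.

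After shrinking domains, $\chi$ is a tame local flow without fixed points near the compact set $\Sigma$ formed by $E$, the connectors, the hubs and the curves $\Gamma_a$. Call a segment \emph{unbroken} if its interior misses the interiors of all discs of $\cD$. This property passes to limits.

\begin{lemma}\label{lem:unbroken}
There are an open neighborhood $\Omega$ of $\Sigma$ and $\ell>0$ such that every unbroken $\chi$-segment in $\Omega$ has duration less than $\ell$ and diameter less than $\eps$. If such a segment runs from $\widehat A$ to $\widehat A'$, then $A\to A'$, or $A\to B_c\to A'$ for some ball $B_c$.
\end{lemma}

\begin{proof}
First consider an unbroken segment contained in $\Sigma$. If it meets some $\Gamma_c$, it lies in $\Gamma_c\subset B_c^+\subset\widehat B_c$. Its duration is then at most the period, its diameter is less than $\eps$, and \eqref{eq:link} gives $A\to B_c\to A'$. Otherwise, since orbits meet hubs at isolated times, it lies in the union of $E$ and the connectors. It is then a free $\varphi$-segment, so its duration is less than $\tau$, its diameter is less than $\eps$, and \eqref{eq:link} gives $A\to A'$.

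Let $\ell$ exceed $\tau$ and all the periods. If the lemma failed for arbitrarily small neighborhoods of $\Sigma$, a limit of offending segments, truncated to duration at most $\ell$, would contradict the preceding paragraph.
\end{proof}

Let $\rho_1,\rho_2$ be speeds for $\chi$ on $\Omega$ such that $\rho_1=1$ outside $B(F,r)$, $\rho_1=0$ near $Z^+$, and $\rho_2=1$ on $\Sigma$. For $\lambda\in(0,1)$ define the tame flow
\[
\psi=\max(\rho_1,\lambda\rho_2)\,\chi.
\]
Fix slightly enlarged copies of the discs of $\cD$. Near $Z^+$ the speed is at most $\lambda$, so we can choose $\lambda$ small enough that the following holds.
\begin{itemize}
\item[$(**)$] A $\psi$-segment of duration at most $2$ that meets $Z^+$ has diameter less than $\beta$, misses the enlarged outer discs, and meets the enlarged hubs at most once.
\end{itemize}
The conclusions of Lemma~\ref{lem:unbroken} about diameters and stations hold for all unbroken $\psi$-segments; for stationary ones use \eqref{eq:link}. Moreover, the speed is at least $\lambda$ on $E$. Hence
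\begin{equation}\label{eq:long}
\text{every unbroken $\psi$-segment of duration greater than $\ell/\lambda$ meets $Z^+$.}
\end{equation}

\subsection{A finite set of tracks}

\textbf{Step 3.}
From now on, tracks and routes refer to $\psi$ and $\cD$, and $t_0$ is as in Section~\ref{sec:tracks}. Let $P\ge1$ bound the $\psi$-periods of the curves $\Gamma_a$ and the $\psi$-durations of the connectors. Put
\[
T=\max\{1+\ell/\lambda,\ 10P/\eps\}.
\]

\begin{lemma}\label{lem:routes}
There are a finite set $\cT$ of tracks and $\kappa>0$ with the following properties. Let $\sigma$ be an unbroken $\psi$-segment.
\begin{enumerate}
\item Suppose that $|\sigma|\ge T$ and that $\sigma$ runs from $\widehat A$ to $\widehat A'$, where at least one of $A,A'$ is a ball. Then there is a route in $\cT$ from any disc attached to $A$ to any disc attached to $A'$ whose duration differs from $|\sigma|$ by at most $\eps|\sigma|/4$.
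\item Suppose that $t_0\le|\sigma|\le3T$ and that $\sigma$ runs from $B(D,\kappa)$ to $B(D^*,\kappa)$, where $D,D^*\in\cD$. Then there is a route in $\cT$ from $D$ to $D^*$ whose duration differs from $|\sigma|$ by at most $\eps|\sigma|/4$.
\end{enumerate}
In both cases the route lies within $6\eps$ of the initial point of $\sigma$.
\end{lemma}

\begin{proof}
Put into $\cT$ the tracks obtained by cutting the curves $\Gamma_a$ and the connectors at the discs. Any two hubs attached to $B_a$ are joined by a route along $\Gamma_a$ of duration at most $P$. If two stations are related by an arrow and one of them is a ball, then they have a common attached hub, or a connector joins discs attached to them.

In case (1), Lemma~\ref{lem:unbroken} therefore gives a route between the prescribed discs which uses arcs of at most three curves $\Gamma_a$ and at most two connectors. Its duration is at most $5P\le|\sigma|$, and it lies within $6\eps$ of the initial point of $\sigma$. At an end where the station is a ball, add full turns around its closed orbit. This brings the duration within $P\le\eps|\sigma|/10$ of $|\sigma|$.

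For case (2), consider the compact set of unbroken segments from a disc to a disc with duration in $[t_0,3T]$. Choose finitely many of them such that each segment in this set has duration within $\eps t_0/8$ of a chosen one joining the same discs. Cut the chosen segments into tracks and add these to $\cT$. By compactness, for small $\kappa$ every segment as in (2) has duration within $\eps t_0/4$ of a chosen segment from $D$ to $D^*$. The latter has diameter less than $\eps$, which gives the distance estimate.
\end{proof}

\subsection{From pseudo-orbits to routes}

\textbf{Step 4.}
Apply Proposition~\ref{prop:insertion} to $\psi$, $\cD$ and $\cT$. We require that $\theta<\eps t_0/40$ and that the discs $D'$ lie in the enlarged discs fixed in Step~2. We also require that the plug of $D$ has diameter less than $\beta$, lies in $B(D,\kappa/2)$, and lies in $\interior\widehat A$ whenever $D$ is attached to $A$. Finally, plugs of hubs lie in $Z^+$ and plugs of outer discs miss $Z^+$. Let $\widehat\psi$ be the resulting tame flow.

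\begin{lemma}\label{lem:close}
We have $d_0(\widehat\psi,\varphi)<2\eps$.
\end{lemma}

\begin{proof}
Consider the segment $\widehat\psi_{[0,t]}(x)$, where $t\le1$. If it meets $Z^+$, then by $(**)$ it passes through at most one plug and has diameter less than $3\beta<r$. In this case $x\in B(F,2r)$, and \eqref{eq:r} gives the estimate.

Otherwise the segment follows $\varphi$ with speed at most one, apart from displacements smaller than $\beta$ in the plugs of outer discs. These discs lie in a section of width $\eta$, so $(*)$ applies. Thus $\widehat\psi_t(x)$ is within $r$ of $\varphi_s(x)$ for some $s\le t$. Either $s=t$, or the orbit has been slowed down in $B(F,r)$ and \eqref{eq:r} gives $d(\varphi_s(x),\varphi_t(x))<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}]
Let $\gamma>0$ be small compared with all the data chosen so far. Decrease the number $\delta$ of Proposition~\ref{prop:insertion} so that, on every time interval of length at most $3T$, a $2\delta$-pseudo-orbit of $\widehat\psi$ stays at distance less than $\gamma$ from the $\widehat\psi$-orbit of its initial point. Let $d_0(\omega,\widehat\psi)<\delta$ and let $\xi$ be a $\delta$-pseudo-orbit of $\omega$. Then $\xi$ is a $2\delta$-pseudo-orbit of $\widehat\psi$.

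Let $V$ be the set of times at which $\xi$ is within $\gamma$ of a plug. An orbit of $\widehat\psi$ crosses a plug in time $\theta$ and then needs time at least $2t_0-\theta$ to reach another one. For small $\gamma$, the set $V$ therefore splits into clusters of diameter at most $2\theta$, each belonging to one plug, separated by gaps of length at least $t_0$. We call the closures of these gaps \emph{passages}. A passage may be unbounded, and it is all of $\R$ if $V$ is empty.

On any subinterval of a passage of length at most $3T$, the $\widehat\psi$-segment which follows $\xi$ avoids the plugs at interior times. It is thus an unbroken $\psi$-segment. At a finite end of a passage, $\xi$ is within $2\gamma$ of the corresponding plug. We label that end by the disc of the plug.

By \eqref{eq:long}, every subinterval of length $T$ of a passage contains a time at which $\xi$ is within $\gamma$ of some $B_a^+$. Divide each passage of length greater than $3T$ at such times into pieces of length between $T$ and $3T$. Label each division time by a hub attached to the corresponding ball $B_a$. Passages of length at most $3T$ are left undivided and also count as pieces.

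Every piece now has a disc assigned to each end, and consecutive pieces have matching labels. To an undivided passage we apply Lemma~\ref{lem:routes}(2). Every other piece has at least one end at a division time, and we apply Lemma~\ref{lem:routes}(1). This is possible because $B_a^+$ and the plugs lie in the interiors of the relevant sets $\widehat A$, and $\gamma$ is small. The resulting finite routes join to form a bi-infinite route in $\cT$. Proposition~\ref{prop:insertion} provides an orbit of $\omega$ which follows it.

Add to each piece the convex hull of the cluster that follows it, if there is one. The extended pieces tile $\R$. Let $h$ map each of them linearly onto the time interval in which the orbit follows the corresponding finite route. For a piece of length $L\ge t_0$, the lengths of these two intervals differ by at most
\[
2\theta+\frac{\eps L}{4}+\frac{2\theta}{2t_0}\Bigl(1+\frac\eps4\Bigr)L<\eps L.
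\]
The three terms come from the cluster, from Lemma~\ref{lem:routes}, and from the error $2\theta$ on each track. Thus all slopes of $h$ lie in $[1-\eps,1+\eps]$.

On an extended piece, $\xi$ stays within $\eps+4\beta$ of the initial point of the associated unbroken segment, provided $\theta$ and $\gamma$ are small. The orbit of $\omega$ stays within $6\eps+2\beta$ of the same point. Since $\beta<\eps/4$, the pseudo-orbit is $10\eps$-traced. This proves (1).

If $\xi$ is periodic, all the choices can be made periodically. When $V$ is empty, choose one division time and divide an interval starting there whose length is a multiple of the period greater than $3T$. The route is then periodic, so the tracing orbit can be taken closed. This proves (2).

The finite set $\cT$ was fixed before the insertion, and we have just seen that it contains a bi-infinite route. Hence it contains a periodic route. The last assertion of Proposition~\ref{prop:insertion} allows us to choose the insertion so that (3) holds as well. Together with Lemma~\ref{lem:close}, this completes the proof.
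\end{proof}

\subsection{Generic flows}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Let $\mathcal X$ be the closure of the tame flows in $\cF(M)$. It is a Baire space, and by Theorem~\ref{mainB} it equals $\cF(M)$ when $n\ne4$. For $m\ge1$, let $\mathcal G_m\subset\mathcal X$ be the union of the open $\delta$-balls around the flows $\widehat\psi$ given by Theorem~\ref{mainC}, over all tame $\varphi$ and all $\eps\le1/m$. Each $\mathcal G_m$ is open and dense in $\mathcal X$.

A flow in $\mathcal R=\bigcap_m\mathcal G_m$ has shadowing, periodic shadowing and infinite entropy. A chain recurrent point of such a flow lies on arbitrarily accurate periodic pseudo-orbits, so it is a limit of points on closed orbits.
\end{proof}

\section{Open problems}

Two cases lie outside the reach of the arguments above.

\begin{problem}[Dimension four]
Is shadowing generic in $\cF(M)$ for every closed $4$-manifold $M$? By Theorem~\ref{mainC} it would suffice to prove that tame flows are dense. Our proof of density breaks down at Theorems~\ref{thm:resolution} and~\ref{thm:thin}. In particular, it would require a resolution of every space $S$ for which $S\times\R$ is a $4$-manifold.
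\end{problem}

\begin{problem}[Conservative flows]
Is shadowing generic among the continuous flows preserving a given volume, as it is for conservative homeomorphisms \cite{GL}? The time changes that we use near the fixed set do not preserve volume, so the network of closed orbits would need a different construction.
\end{problem}

\end{document}
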